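\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\D{\mathcal{D}}
\def\C{\mathcal{C}}
\def\eps{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Tight bounds for adaptive linearity tests at every agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linearity test queries a function $f:\F_2^n\to\F_2$ at $q$ points. It should
accept if $f$ is linear, and reject if $f$ has agreement at most $\eps$ with
every linear function. Samorodnitsky and Trevisan, and then Lovett for adaptive
tests, showed that in the limit $\eps\to0$ the best soundness is about
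$2^{-q+\sqrt{2q}}$, and is attained by the Complete Graph Test.

We find the best soundness for every $\eps$. We give an explicit function
$\Phi(q,\eps)$ such that every adaptive test with completeness $c$ has soundness
at least $c\cdot2^{-q+\Phi(q,\eps)}$, and we give non-adaptive tests with perfect
completeness and soundness $2^{-q+(1+o(1))\Phi(q,\eps)}$, uniformly in $\eps$.
The function $\Phi$ is never smaller than the term in Lovett's bound, and for
fixed $\eps$ it is linear in $q$ rather than of order $\sqrt q$. This determines
the optimal amortized query complexity at every agreement. For $\eps=2^{-r}$ with
$r\ge2$ it is exactly $1+1/r$.

In the limit $\eps\to0$ we obtain the exact tradeoff between completeness,
soundness and average query complexity. We also obtain an asymptotically tight
analysis of the Complete Graph Test, which improves those of H{\aa}stad and
Wigderson and of Alon, Moitra and Sudakov.
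\end{abstract}

\section{Introduction}\label{intro}

We ask how small the error of a linearity test can be, as a function of both the
number of queries and the distance of the tested function from linear. The test
has oracle access to $f:\F_2^n\to\F_2$, and has to tell apart two cases:
\begin{enumerate}
\item $f$ is linear.
\item $f$ is \emph{$\eps$-far} from linear, meaning that its agreement
$|\P_x[f(x)=\ell(x)]-\P_x[f(x)\ne\ell(x)]|$ with every linear $\ell$ is at most
$\eps$.
\end{enumerate}
The test has \emph{completeness} $c$ if it accepts each linear function with
probability at least $c$. We write $s(\eps)$ for the largest probability with
which it accepts an $\eps$-far function, for large $n$. The \emph{soundness} in
the usual sense is $s=\lim_{\eps\to0}s(\eps)$. Logarithms are to base $2$.

The subject began with the test of Blum, Luby and Rubinfeld \cite{BLR93}, which
checks $f(x+y)=f(x)+f(y)$ at random $x,y$. By Bellare et al.\ \cite{BCH+96} it
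has $s(\eps)\le(1+\eps)/2$. Applications to PCPs led to the study of the
\emph{amortized query complexity} $q/\log(1/s)$ of a $q$-query test. The best
value is attained by the \emph{graph tests} analyzed by Samorodnitsky and
Trevisan \cite{ST00}. For a graph with vertices $1,\dots,k$ and edge set $E$, the
test is:
\begin{enumerate}
\item Pick independent uniform $x_1,\dots,x_k\in\F_2^n$.
\item Accept if $f(x_i+x_j)=f(x_i)+f(x_j)$ for every edge $ij\in E$.
\end{enumerate}
It makes $k+|E|$ queries and has soundness $2^{-|E|}$. For the complete graph
this is $2^{-q+\phi(q)}$, where $\phi(q)\approx\sqrt{2q}$ is the non-negative
solution of $\phi(\phi+1)/2=q$.

A lower bound of this form was proved for non-adaptive tests in \cite{ST06}, and
it extends to adaptive tests through a reduction of Ben-Sasson, Harsha and
Raskhodnikova \cite{BHR05}. Lovett \cite{Lov08} showed directly that adaptive
tests satisfy
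\begin{equation}\label{lovett}
s+1-c\ \ge\ 2^{-q+\phi(q)} .
\end{equation}
These bounds send $\eps$ to $0$ before $q$ grows. They leave open how well one
can test at a given $\eps$. Inequality \eqref{lovett} is also empty once
$1-c\ge2^{-q+\phi(q)}$.

The dependence on $\eps$ was studied for graph tests by H{\aa}stad and Wigderson
\cite{HW03}. They proved $s(\eps)\le2^{-|E|}+\eps$, and for the complete graph
also $s(\eps)\le2^{-k^{2-o(1)}}+\eps^{k^{1-o(1)}}$. Alon, Moitra and Sudakov
\cite{AMS12} improved the second bound in some ranges, still with an error term
$\eps^{k^{1-o(1)}}$. For functions close to linear, the best rejection
probability is known up to a constant factor; see Kelman, Meir and Zheng
\cite{KMZ26} and the references there. We know of no earlier matching bounds on
the exponent of $s(\eps)$ over all tests.

We prove such bounds. The best value of $s(\eps)$ for $q$ queries and completeness
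$c$ is
\[
c\cdot2^{-q+(1+o(1))\Phi(q,\eps)},
\]
where $\Phi$ is explicit and the $o(1)$ tends to $0$ as $q\to\infty$, uniformly
in $\eps$. The lower bound holds for all $q$ without the $o(1)$, and it implies
\eqref{lovett}. For $\eps\le1/2$ we have
$\Phi=\Theta(\sqrt q+q/\log(1/\eps))$. For fixed $\eps<1$, the optimal amortized
query complexity tends to
\[
\frac1{1-\kappa(\eps)},\qquad\text{where}\quad
\kappa(\eps)=\max_{t=0,1,2,\dots}\frac{\log\left(1+\min(1,2^t\eps)\right)}{t+1}.
\]
The results extend to tests whose number of queries is bounded only on average.
Inequality \eqref{lovett} is stated in \cite{Lov08} for such tests as well. We
point out that this version fails at $q=1$, and replace it by an exact tradeoff.

\subsection{Our techniques}

For the lower bound we keep the framework of \cite{Lov08}. A test is a
distribution over trees, and for each leaf we compare the probability that a hard
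function reaches it with the probability that a random linear function does. The
hard functions of \cite{ST00,ST06,Lov08} are quadratics of high rank. We use
quadratics of rank $2t$, with independent noise added. A leaf whose queries have
large linear rank checks few linear relations. If the rank is small, then the
quadratic is likely to be linear on the span of the queries. Balancing the two
cases and optimizing over $t$ gives $\Phi$. (The case $t=0$ is the folklore
example of a noisy linear function.)

Two tests match this bound. For small $\eps$ we use the graph test on a
\emph{band graph}, where a vertex is joined to the $w\approx\log(1/\eps)$
vertices before it. We expose the $x_i$ one at a time and track the set of values
still allowed for each later vertex. This is in the spirit of the counting of
independent sets by Kleitman and Winston \cite{KW82} and by Alon and R\"odl
\cite{AR05}. The error we incur per vertex depends on $2^w\eps$, whereas the bound
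$2^{-|E|}+\eps$ needs $2^{|E|}\eps$ to be small.

For $\eps$ bounded away from $0$ we query random points of a random subspace.
This is the semi-sample-based test of \cite{KMZ26}, which builds on Minzer and
Zheng \cite{MZ24}. They use it against online erasures and show that it rejects
with constant probability. We take the dimension proportional to $q$ and find the
exact exponent. We split $f$ into a structured part and a uniform part, as in
arithmetic regularity \cite{Gre05}. The uniform part is handled by a large
deviation estimate, related to the sampling lemma for the cut norm \cite{AFKK03}.

\section{Preliminaries}\label{prelim}

\subsection{Linearity tests}

Let $\chi_\alpha(x)=(-1)^{\ip\alpha x}$. For a real function $h$ on $\F_2^n$ let
$\hat h(\alpha)=\E_x[h(x)\chi_\alpha(x)]$ and $\|h\|_2^2=\E_x[h(x)^2]$. We write
$F=(-1)^f$, so $f$ is $\eps$-far exactly when $\max_\alpha|\hat F(\alpha)|\le\eps$.

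\begin{defi}
A \emph{test tree} is a binary decision tree which queries values of $f$ and whose
leaves are marked \emph{accept} or \emph{reject}. We assume, at no cost, that no
path queries a point twice. An \emph{adaptive test} $\T$ is a distribution over
test trees for each $n$. It has \emph{query complexity} $q$ if all its trees have
depth at most $q$. It has \emph{average query complexity} $q$ if on every $f$ the
expected number of queries is at most $q$. We set
\[
s(\eps)=\limsup_{n\to\infty}\ \max_{f\ \eps\text{-far}}\P[\T\text{ accepts }f],
\qquad s=\lim_{\eps\to0}s(\eps).
\]
\end{defi}

We need a few functions to state the main theorem. For integers $t,k\ge0$ and real
$x\ge0$ let
\[
e_t(k)=\sum_{i=0}^{k-1}\min(i,t),\qquad
\phi_t(x)=\min_{k=0,1,2,\dots}\max\{k,\ x-e_t(k)\}.
\]
Thus $e_t(k)$ counts the edges of the \emph{band graph of width $t$}, in which
distinct $i,j\in\{1,\dots,k\}$ are adjacent when $|i-j|\le t$. Throughout the
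paper $0<\eps\le1$, $0<c\le1$, and
\[
r=\lceil\log(1/\eps)\rceil,\qquad \rho_t=\min(1,2^t\eps).
\]
Note that $\rho_r=1$. Define
\[
\Phi(q,\eps)=\max_{0\le t\le r}\phi_t\big(q\log(1+\rho_t)\big),\qquad
\kappa=\kappa(\eps)=\max_{0\le t\le r}\frac{\log(1+\rho_t)}{t+1}.
\]
Allowing $t>r$ would not change $\kappa$, so $\kappa$ is non-decreasing in $\eps$.

\begin{lemma}\label{philemma}
Let $q\ge0$ be an integer.
\begin{enumerate}
\item $\phi_t(x)$ is non-decreasing and $1$-Lipschitz in $x$, and non-increasing
in $t$.
\item $\phi_t(q)$ is the least $k$ with $k+e_t(k)\ge q$. In particular
$\phi_t(q)\ge\lceil\phi(q)\rceil$.
\item $\max\{\kappa q,\lceil\phi(q)\rceil\}\le\Phi(q,\eps)\le\kappa q+\frac32\sqrt q+1$.
\item $\kappa\ge1/(r+1)$, with equality if $\eps=2^{-r}$ and $r\ge2$. If
$\eps\ge2^{1/3}-1$ then $\kappa=\log(1+\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is clear from the definition.

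For item 2, let $m$ be the least such $k$. The maximum in the definition equals
$m$ at $k=m$, and exceeds $m$ for $k>m$. For $k<m$ it is at least
$q-e_t(m-1)\ge m$. The last claim follows from $e_t(k)\le\binom k2$.

For item 3 we use $tk-t(t+1)/2\le e_t(k)\le tk$. The right inequality gives
$\phi_t(x)\ge x/(t+1)$, so $\Phi\ge\kappa q$. Also
$\Phi\ge\phi_r(q)\ge\lceil\phi(q)\rceil$. The left inequality, with
$k=\lceil x/(t+1)+t/2\rceil$, gives $\phi_t(x)\le x/(t+1)+t/2+1$. Applying this to
$t'=\min(t,\lfloor\sqrt x\rfloor)$ we get
$\phi_t(x)\le\phi_{t'}(x)\le x/(t+1)+\frac32\sqrt x+1$, which bounds $\Phi$ from
above.

For item 4, the term $t=r$ equals $1/(r+1)$. If $\eps=2^{-r}$, the term $t=r-j$ is
no larger provided that $\log(1+2^{-j})\le1-j/(r+1)$. For $j=1$ this holds since
$\log(3/2)<2/3$. For $2\le j\le r$ it holds since $(1+2^{-j})^{j+1}\le2$. Finally,
the term $t=1$ is always at most the term $t=0$, because $1+2\eps\le(1+\eps)^2$,
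and the terms $t\ge2$ are at most $1/3$.
\end{proof}

\begin{thm}[main theorem]\label{main}
\leavevmode
\begin{enumerate}
\item Every adaptive test with completeness $c$ and query complexity $q$ has, for
every $\eps$,
\[
s(\eps)\ \ge\ c\cdot2^{-q+\Phi(q,\eps)}.
\]
\item Every adaptive test with completeness $c$ and average query complexity $q$
has, for every $\eps$ and with $q'=\lceil q/c\rceil$,
\[
s(\eps)\ \ge\ \frac c{q'+1}\cdot2^{-q'+\Phi(q',\eps)}.
\]
\item For every $\delta>0$ there is $q_0$ with the following property. For all
integers $q\ge q_0$ and all $\eps$, some non-adaptive test with completeness $1$
and query complexity $q$ has
\[
s(\eps)\ \le\ 2^{-q+(1+\delta)\Phi(q,\eps)}.
\]
\end{enumerate}
\end{thm}

Run the test of item 3 with probability $c$, and otherwise reject without any
query. This shows that item 1 is tight up to a factor $1+o(1)$ in $\Phi$. Doing
the same with $\lfloor q/c\rfloor$ queries shows this for item 2, because
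$\log(q'+1)=o(\Phi(q',\eps))$. Together with Lemma~\ref{philemma} we get:

\begin{cor}
Fix $\eps<1$ and $c$, and let $s_q$ be the infimum of $s(\eps)$ over adaptive
tests with completeness $c$ and query complexity $q$. Then
\[
\lim_{q\to\infty}\frac q{\log(1/s_q)}=\frac1{1-\kappa(\eps)}.
\]
For $\eps=2^{-r}$ with $r\ge2$ the limit is $1+1/r$. For $\eps\ge2^{1/3}-1$ we
have $s_q=\left(\frac{1+\eps}2\right)^{(1+o(1))q}$.
\end{cor}

In the limit $\eps\to0$ the answer is exact. For integers $d\ge0$ let
$g(d)=2^{-d+\lceil\phi(d)\rceil}$. Let $G(x)$ be the infimum of $\E[g(D)]$ over
non-negative integer random variables $D$ with $\E[D]\le x$.

\begin{thm}\label{limit}
Among adaptive tests with completeness $c$, the infimum of the soundness $s$ is
$c\cdot g(q)$ for query complexity $q$, and $c\cdot G(q/c)$ for average query
complexity $q$.
\end{thm}

\begin{rem}
Since $cA+1-c\ge A$ for $A\le1$, item 1 of Theorem~\ref{main} implies
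\eqref{lovett} for query complexity $q$. In \cite{Lov08}, \eqref{lovett} is
claimed for every average query complexity $q\ge1$. The last use of Jensen's
inequality in that proof is in the wrong direction, and the claim fails at $q=1$.
Indeed, run the BLR test with probability $1/3$ and accept otherwise. Then $c=1$,
$q=1$ and $s=5/6<1$.

The claim is true for $q\ge3$, and follows from Theorem~\ref{limit}. Let
$\psi(x)=x-\phi(x)$ and $u=2^{-\psi}$. With $y=\phi(x)$ we have
$\psi'=(y-\frac12)/(y+\frac12)$ and $\psi''=(y+\frac12)^{-3}$. For $x\ge3$ this
gives $(\ln2)\psi'^2>\psi''$, so $u$ is convex there. Let $\tilde u$ interpolate
linearly the values $1,\frac12,\frac18$ at $0,3,6$, and equal $u$ on $[6,\infty)$.
It is decreasing, and it is convex since $u'(6)>-\frac18$. It is at most $g$ on the
integers and at least $u$ on $[3,\infty)$. Hence $G\ge\tilde u$, and
$s+1-c\ge c\,\tilde u(q/c)+(1-c)\tilde u(0)\ge\tilde u(q)\ge u(q)$.
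\end{rem}

Our analysis also applies to the Complete Graph Test itself.

\begin{cor}\label{complete}
For $k\ge2$ and $r\ge4$, the Complete Graph Test on $k$ vertices satisfies
\[
2^{-e_r(k)}\ \le\ s(\eps)\ \le\ 2^{-\left(1-O\left(\frac{\log r}r\right)\right)e_r(k)}.
\]
Moreover $s(\eps)\le(1+o(1))2^{-\binom k2}$ whenever $k2^k\eps\to0$.
\end{cor}

Here $e_r(k)=\binom k2$ for $k\le r+1$, and $e_r(k)=rk-r(r+1)/2\ge rk/2$ otherwise.
So for small $\eps$ the error term $\eps^{k^{1-o(1)}}$ of \cite{HW03,AMS12} becomes
$\eps^{\Omega(k)}$, with the right constant. The new part of the corollary is the
upper bound. Examples showing that an error term of this type is needed for graph
tests go back to \cite{HW03}.

\section{Noisy quadratic functions and matching tests}\label{overview}

We now state four lemmas and derive all the results above from them. The first two
concern the hard functions.

\begin{defi}
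For an integer $t\ge0$ and $\rho\in[0,1]$, let $\D_{t,\rho}$ be the distribution of
\[
f(x)=\ip bx+P(x)+\nu(x),\qquad P(x)=\ip{Ux}{Vx}.
\]
Here $b\in\F_2^n$ and $U,V\in\F_2^{t\times n}$ are uniform, each bit $\nu(x)$ equals
$1$ with probability $(1-\rho)/2$, and all these choices are independent.
\end{defi}

Let $g_{t,\rho}(d)=2^{-d+\phi_t(d\log(1+\rho))}$. By Lemma~\ref{philemma}(1) it is
non-increasing in $d$ and continuous in $\rho$.

\begin{lemma}\label{mainlemma}
Let $\T$ have completeness $c$, and fix $n$. Let $D$ be the number of queries that
$\T$ makes on a uniformly random linear function, conditioned on accepting it. Then
$\T$ accepts $f\sim\D_{t,\rho}$ with probability at least $c\cdot\E[g_{t,\rho}(D)]$.
\end{lemma}

\begin{lemma}\label{farlemma}
If $\rho2^{-t}<\eps$, then $f\sim\D_{t,\rho}$ is $\eps$-far with probability tending
to $1$ as $n\to\infty$.
\end{lemma}

The other two lemmas concern the tests.

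\begin{lemma}\label{bandlemma}
Let $E$ be any set of edges of the band graph of width $w$ on $k$ vertices, and let
$\lambda=2^w\eps$. The graph test of $E$ accepts any $\eps$-far function with
probability at most
\[
2^{-|E|}(1+3\lambda+2w\lambda^2)^k .
\]
\end{lemma}

The \emph{subspace test} with dimension $k$ and $q$ queries is:
\begin{enumerate}
\item Pick a uniform matrix $X\in\F_2^{n\times k}$ and independent uniform
$a_1,\dots,a_q\in\F_2^k$.
\item Accept if some $\ell\in\F_2^k$ satisfies $f(Xa_i)=\ip\ell{a_i}$ for all $i$.
\end{enumerate}
Like graph tests, it is non-adaptive and always accepts linear functions.

\begin{lemma}\label{subspacelemma}
For every $\eta\in(0,1]$ and integer $R\ge1$ there are $C,q_1$ such that the
following holds for all $q\ge q_1$ and all $\eps$ with $r<R$. The subspace test with
dimension $\lceil\kappa q\rceil$ and $q$ queries accepts any $\eps$-far function with
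probability at most $C\,2^{-q+\kappa q}(1+2\eta)^q$.
\end{lemma}

We will use Lemma~\ref{bandlemma} for $r\ge4$ with
$w=r-1-\lceil\log r\rceil\ge1$. Since $\eps<2^{1-r}$ we then have $\lambda\le1/r$, so
the acceptance probability is at most
\begin{equation}\label{band}
2^{-|E|}(1+5/r)^k\ \le\ 2^{-|E|+8k/r}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $t\le r$ and $\rho<\rho_t$. Then $\rho2^{-t}<\eps$. By Lemma~\ref{farlemma}, any
lower bound on the acceptance probability of $\D_{t,\rho}$ that does not depend on
$n$ is also a lower bound on $s(\eps)$.

In item 1 we have $D\le q$, so Lemma~\ref{mainlemma} gives
$s(\eps)\ge c\,g_{t,\rho}(q)$. In item 2, we condition on an event of probability at
least $c$, so $\E[D]\le q/c\le q'$. By Markov's inequality $\P[D\le q']\ge1/(q'+1)$,
and hence $s(\eps)\ge c\,g_{t,\rho}(q')/(q'+1)$. In both cases we let $\rho\to\rho_t$
and maximize over $t$.

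For item 3, write $\Phi=\Phi(q,\eps)$, and recall that $\Phi\ge\phi(q)\to\infty$
uniformly in $\eps$. Choose $R\ge4$ so that for all $r\ge R$, with $w$ as in
\eqref{band},
\[
\Big(1+\frac8r\Big)\frac{r+1}{w+1}\le1+\frac\delta2 .
\]

Suppose first that $r\ge R$. Let $k=\phi_w(q)$. By Lemma~\ref{philemma}(2),
$0\le q-k\le e_w(k)$, so we may take $q-k$ edges of the band graph of width $w$.
Their graph test makes $q$ queries, and by \eqref{band} it has
$s(\eps)\le2^{-q+(1+8/r)k}$. To bound $k$, let
\[
h_t(j)=j+e_t(j)=\sum_{i=0}^{j-1}\big(1+\min(i,t)\big).
\]
Comparing terms gives $h_w(j)\ge\frac{w+1}{r+1}h_r(j)$. Also $h_w(j)/j$ is
non-decreasing, since the terms are. With $m=\phi_r(q)\le\Phi$ and
$j=\lceil m\frac{r+1}{w+1}\rceil$ we get $h_w(j)\ge\frac jm h_w(m)\ge h_r(m)\ge q$.
So $k\le j$, and $(1+8/r)k\le(1+\delta/2)\Phi+3$. For large $q$ this is at most
$(1+\delta)\Phi$.

Suppose now that $r<R$. Then $\Phi\ge\kappa q\ge q/R$. Apply
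Lemma~\ref{subspacelemma} with $\eta=\min(1,\delta/(6R))$. Since
$\log(1+2\eta)\le3\eta$,
\[
q+\log s(\eps)\le\kappa q+3\eta q+\log C\le(1+\delta/2)\Phi+\log C .
\]
The constant $C$ depends only on $\delta$, so this too is at most $(1+\delta)\Phi$
for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
Fix $\eps$, and apply Lemmas~\ref{mainlemma} and~\ref{farlemma} with $t=r+1$ and
$\rho=1$. By Lemma~\ref{philemma}(2), $g_{t,1}\ge g$. For query complexity $q$ we get
$s(\eps)\ge c\,g_{t,1}(q)\ge c\,g(q)$. For average query complexity $q$ we have
$\E[D]\le q/c$, so $s(\eps)\ge c\,G(q/c)$. Now let $\eps\to0$.

Conversely, given $d$ let $k=\lceil\phi(d)\rceil$, so that $0\le d-k\le\binom k2$. A
graph test with $k$ vertices and $d-k$ edges makes $d$ queries. By
Lemma~\ref{bandlemma} with $w=k$, its soundness is at most $g(d)$. With probability
$1-c$ reject at once, and otherwise run this test. For the first claim take $d=q$.
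For the second, draw $d$ from any distribution $D$ with $\E[D]\le q/c$. The average
query complexity is then at most $q$, and the soundness is at most $c\,\E[g(D)]$ by
dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{complete}]
The function $\sum_{i\le r}x_ix_{r+i}$ has agreement at most $2^{-r}\le\eps$ with
every linear function. It passes the test with probability at least $2^{-e_r(k)}$, by
Lemma~\ref{isotropic} below. For the upper bound, a function that passes also passes
the test of the band graph of width $w$. We have $e_w(k)\ge\frac wr e_r(k)$ and
$k\le2e_r(k)$, so \eqref{band} gives $s(\eps)\le2^{-e_r(k)(w-16)/r}$. The last claim
is Lemma~\ref{bandlemma} with width $k-1$.
\end{proof}

Lemmas~\ref{mainlemma}, \ref{farlemma}, \ref{bandlemma} and~\ref{subspacelemma} are
proved in Sections~\ref{secmain}, \ref{secfar}, \ref{secband} and~\ref{secsub},
respectively.

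\section{Linearity test applied to a noisy quadratic function}\label{secmain}

We first bound the probability that a quadratic of low rank is linear on a random
subspace. For $p=(u,v)\in\F_2^t\times\F_2^t$ let $I(p)=\ip uv$.

\begin{lemma}\label{isotropic}
Let $p_1,\dots,p_k\in\F_2^{2t}$ be independent and uniform. With probability at least
$2^{-e_t(k)}$, the function $I$ is linear on their span.
\end{lemma}

\begin{proof}
The form $\beta(p,p')=I(p+p')+I(p)+I(p')$ is bilinear, alternating and
non-degenerate. The function $I$ is linear on a subspace if and only if $\beta$
vanishes on it, and such a subspace has dimension at most $t$. Suppose that $\beta$
vanishes on the span of $p_1,\dots,p_i$. This span has dimension at most $\min(i,t)$,
so $p_{i+1}$ is $\beta$-orthogonal to it with probability at least $2^{-\min(i,t)}$.
Multiply over $i=0,\dots,k-1$.
\end{proof}

Next we consider a single leaf.

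\begin{lemma}\label{leaflemma}
Let $v$ be a leaf of depth $d$ in a test tree, and let $\pi(v)$ be the probability
that a uniformly random linear function reaches it. Then $f\sim\D_{t,\rho}$ reaches
$v$ with probability at least $\pi(v)\,g_{t,\rho}(d)$.
\end{lemma}

\begin{proof}
We may assume $\pi(v)>0$. Let $y_1,\dots,y_d$ be the distinct points queried on the
way to $v$, and let $k$ be their linear rank. The vectors $(\ip b{y_i})_{i\le d}$, for
$b\in\F_2^n$, form a $k$-dimensional subspace $\C\subseteq\F_2^d$. The vector of
answers that leads to $v$ lies in $\C$, and $\pi(v)=2^{-k}$.

Let $z=(P(y_i)+\nu(y_i))_{i\le d}$. The answers given by $f$ are $z$ plus an
independent uniform element of $\C$. So $f$ reaches $v$ with probability
$\pi(v)\,\P[z\in\C]$. We bound $\P[z\in\C]$ in two ways.

First, identify vectors in $\F_2^d$ with subsets of $\{1,\dots,d\}$. Then
\[
\P[z\in\C]=2^{k-d}\sum_{S\in\C^\perp}\E\,(-1)^{\sum_{i\in S}z_i}
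=2^{k-d}\sum_{S\in\C^\perp}\rho^{|S|}\,\E\,(-1)^{\sum_{i\in S}P(y_i)} .
\]
Let $B_S=\sum_{i\in S}y_iy_i^T$, and let $u_j,v_j$ be the rows of $U,V$, written as
column vectors. Then $\sum_{i\in S}P(y_i)=\sum_{j\le t}u_j^TB_Sv_j$. Averaging first
over the $u_j$ shows that the last expectation equals
$\P[B_Sv_j=0\text{ for all }j]\ge0$. Keeping only the term $S=\emptyset$ gives
\[
\P[z\in\C]\ge2^{k-d}.
\]

Second, $z\in\C$ if $P$ is linear on the span of the $y_i$ and $\nu$ vanishes at all
the $y_i$. The map $x\mapsto(Ux,Vx)$ sends a basis of this span to $k$ independent
uniform vectors of $\F_2^{2t}$. So Lemma~\ref{isotropic} gives
\[
\P[z\in\C]\ge2^{-e_t(k)}\Big(\frac{1+\rho}2\Big)^d .
\]
Together, $d+\log\P[z\in\C]\ge\max\{k,\ d\log(1+\rho)-e_t(k)\}\ge\phi_t(d\log(1+\rho))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mainlemma}]
Let $c'\ge c$ be the probability that $\T$ accepts a random linear function, and let
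$d(v)$ denote the depth of a leaf $v$. Sum Lemma~\ref{leaflemma} over the accepting
leaves of a tree $T$, and average over $T$. The acceptance probability of
$\D_{t,\rho}$ is at least
\[
\E_T\sum_{v\text{ accepting}}\pi(v)\,g_{t,\rho}(d(v))=c'\cdot\E[g_{t,\rho}(D)].
\qedhere
\]
\end{proof}

\section{Noisy quadratic functions are far from linear}\label{secfar}

\begin{proof}[Proof of Lemma~\ref{farlemma}]
With probability at least $1-2^{2t-n}$, the $2t$ rows of $U$ and $V$ are linearly
independent. Fix such $U,V$, and fix $b$. After a change of basis
$P=\sum_{i\le t}x_ix_{t+i}$, so each Fourier coefficient of $(-1)^{\ip bx+P(x)}$ is
$0$ or $\pm2^{-t}$. Over the choice of $\nu$, each $\hat F(\alpha)$ is therefore an
average of $2^n$ independent signs, with $|\E\,\hat F(\alpha)|\le\rho2^{-t}$. Let
$\theta=\eps-\rho2^{-t}>0$. By Hoeffding's inequality and a union bound over $\alpha$,
the probability that $f$ is not $\eps$-far is at most
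$2^{n+1}\exp(-\theta^22^{n-1})$, which tends to $0$.
\end{proof}

\section{Band graph test applied to a function far from linear}\label{secband}

In this section we prove Lemma~\ref{bandlemma}. Let $f$ be $\eps$-far and let
$W(x,y)=F(x)F(y)F(x+y)$. The edge $ij$ passes its check exactly when $W(x_i,x_j)=1$.
View $W$ as an operator, $(Wh)(x)=\E_y[W(x,y)h(y)]$. It multiplies by $F$, convolves
with $F$, and multiplies by $F$ again. So by Parseval's identity
\begin{equation}\label{norm}
\|Wh\|_2\le\eps\|h\|_2 .
\end{equation}

Let $\mu$ be the uniform measure on $\F_2^n$. For $0\le i<l\le k$, let $b_{i,l}$ be
the number of neighbors of $l$ among $1,\dots,i$, and let
\[
S_{i,l}=\{y:\ W(x_j,y)=1\text{ for all }j\le i\text{ with }jl\in E\},\qquad
M_{i,l}=\max\{\mu(S_{i,l}),\,2^{-b_{i,l}}\}.
\]
Thus $S_{i,l}$ is the set of values still allowed for $x_l$ once $x_1,\dots,x_i$ are
known. Taking the maximum in $M_{i,l}$ saves us from dealing separately with sets that
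are unusually small. Let $A_i$ be the indicator that all edges within $\{1,\dots,i\}$
pass, and let
\[
Z_i=A_i\prod_{l>i}M_{i,l}.
\]
Then $Z_0=1$, and $\E[Z_k]$ is the acceptance probability.

\begin{lemma}\label{steplemma}
If vertex $i$ has $d_i$ neighbors $l>i$, then
\[
\E[Z_i\mid x_1,\dots,x_{i-1}]\le2^{-d_i}(1+3\lambda+2w\lambda^2)\,Z_{i-1}.
\]
\end{lemma}

\begin{proof}
Fix $x_1,\dots,x_{i-1}$, and write $S=S_{i-1,i}$ and $M=M_{i-1,i}$. We have
$A_i=A_{i-1}1_S(x_i)$ and $M\ge\max\{\mu(S),2^{-w}\}$.

If $l>i$ is not a neighbor of $i$ then $M_{i,l}=M_{i-1,l}$. Suppose that $l=i+a$ is a
neighbor, so $1\le a\le w$. Then $b_{i,l}=b_{i-1,l}+1$, and
\[
\mu(S_{i,l})=\tfrac12\big(\mu(S_{i-1,l})+(W1_{S_{i-1,l}})(x_i)\big).
\]
Hence
\[
M_{i,l}\le\tfrac12M_{i-1,l}\big(1+u_a(x_i)\big),\qquad\text{where }
u_a=\frac{|W1_{S_{i-1,l}}|}{M_{i-1,l}}.
\]
Clearly $0\le u_a\le1$. The neighbors of $l$ before $i$ lie in
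$\{l-w,\dots,i-1\}$, so $b_{i-1,l}\le w-a$. By \eqref{norm},
\[
\|u_a\|_2\le\frac{\eps\sqrt{\mu(S_{i-1,l})}}{M_{i-1,l}}
\le\frac{\eps}{\sqrt{M_{i-1,l}}}\le\eps\,2^{(w-a)/2}.
\]
Set $u_a=0$ when $i+a$ is not a neighbor of $i$. It remains to show that
\begin{equation}\label{goal}
\E_x\Big[1_S(x)\prod_{a=1}^w(1+u_a(x))\Big]\le M(1+3\lambda+2w\lambda^2).
\end{equation}
Expand the product, and group the terms of degree at least $2$ by their two largest
indices:
\[
\prod_a(1+u_a)=1+\sum_au_a+\sum_{a<a'}u_au_{a'}\prod_{a''<a}(1+u_{a''})
\le1+\sum_au_a+\sum_{a<a'}2^{a-1}u_au_{a'} .
\]
By Cauchy--Schwarz and $\sum_{j\ge1}2^{-j/2}<3$, the left side of \eqref{goal} is at
most
\[
M+\sqrt M\,\eps\sum_a2^{(w-a)/2}+\eps^22^{w-1}\sum_{a<a'}2^{-(a'-a)/2}
\ \le\ M+3\eps2^{w/2}\sqrt M+2w\eps^22^w .
\]
Since $M\ge2^{-w}$, this proves \eqref{goal}.
\end{proof}

Applying Lemma~\ref{steplemma} for $i=k,\dots,1$ and using $\sum_id_i=|E|$ proves
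Lemma~\ref{bandlemma}.

\section{Subspace test applied to a function far from linear}\label{secsub}

In this section we prove Lemma~\ref{subspacelemma}. For a function $h$ on $\F_2^n$ and
$X\in\F_2^{n\times k}$, let $h_X(a)=h(Xa)$. We first show that if $h$ has very small
Fourier coefficients then those of $h_X$ are small, except with probability $2^{-Rk}$
for any desired $R$.

\begin{lemma}\label{samplinglemma}
For every $\eta\in(0,1]$ and $R\ge1$ there are $\gamma>0$ and $k_0$ such that the
following holds for all $n$ and all $k\ge k_0$. If $h:\F_2^n\to[-1,1]$ has
$\max_\alpha|\hat h(\alpha)|\le\gamma$, and $X\in\F_2^{n\times k}$ is uniform, then
\[
\P\big[\max_\ell|\widehat{h_X}(\ell)|>\eta\big]\le2^{-Rk}.
\]
\end{lemma}

\begin{proof}
Choose an integer $B\ge1$ with $4^{B+1}(1+\eta)^{-B^2}\le2^{-8RB}$, and let
$\gamma=2^{-B^2}$. For $z=(x_1,\dots,x_B,y_1,\dots,y_B)\in(\F_2^n)^{2B}$ define
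\[
N(z)=\sum_{\sigma,\tau\in\{\pm1\}^B}\ \prod_{i,j=1}^B
\big(1+\sigma_i\tau_j\,h(x_i+y_j)\big).
\]
All the summands are non-negative, and $N\le4^B2^{B^2}$. We show that $N$ is small on
average, but large on average over the image of any $X$ which is \emph{bad}, meaning
$\max_\ell|\widehat{h_X}(\ell)|>\eta$.

First let $z$ be uniform. We argue as in \cite{HW03}. Expand the product, and in a
non-constant term pick a factor $h(x_i+y_j)$. After all variables other than $x_i,y_j$
are fixed, the term has the form $h(x_i+y_j)h_1(x_i)h_2(y_j)$ with $|h_1|,|h_2|\le1$.
Its expectation is $\sum_\alpha\hat h(\alpha)\hat h_1(\alpha)\hat h_2(\alpha)$, which
is at most $\gamma$ in absolute value. Therefore
\begin{equation}\label{small}
\E_z[N(z)]\le4^B(1+2^{B^2}\gamma)=2\cdot4^B .
\end{equation}

Next fix a bad $X$, and choose $\ell$ and a sign $\xi$ with
$\xi\,\widehat{h_X}(\ell)>\eta$. The function $p=1+\xi\chi_\ell h_X$ is non-negative and
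has mean more than $1+\eta$. Let ${\bf a}=(a_1,\dots,a_B,a'_1,\dots,a'_B)$ be uniform in
$(\F_2^k)^{2B}$, and let $X{\bf a}$ be its image under $X$. Keep only the summand of $N$
with $\sigma_i=\xi\chi_\ell(a_i)$ and $\tau_j=\chi_\ell(a'_j)$. By Jensen's inequality,
\begin{equation}\label{large}
\E_{\bf a}[N(X{\bf a})]\ge\E_{a'_1,\dots,a'_B}\Big(\E_a\prod_jp(a+a'_j)\Big)^B
\ge\Big(\E_a\big(\E_{a'}\,p(a+a')\big)^B\Big)^B\ge(1+\eta)^{B^2}.
\end{equation}

We now amplify the gap between \eqref{small} and \eqref{large}. Let $k\ge4B$ and
$m=\lfloor k/(4B)\rfloor\ge k/(8B)$. Draw independent uniform blocks
${\bf a}^1,\dots,{\bf a}^m\in(\F_2^k)^{2B}$, independently of a uniform $X$. Let $J_j$ be
the indicator that the $2Bj$ vectors in the first $j$ blocks are linearly independent,
with $J_0=1$, and let
\[
Y=\prod_{j=1}^mJ_j\,N(X{\bf a}^j)\ \ge0 .
\]
For fixed blocks with $J_m=1$, the images of all these vectors under $X$ are independent
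and uniform. So \eqref{small} gives $\E[Y]\le(2\cdot4^B)^m$.

On the other hand, fix a bad $X$, and fix the first $j-1$ blocks with $J_{j-1}=1$. Then
$J_j=0$ with probability at most $2B\cdot2^{2Bm-k}\le2B\cdot2^{-k/2}$. By \eqref{large},
the conditional expectation of $J_jN(X{\bf a}^j)$ is at least
\[
(1+\eta)^{B^2}-2B\cdot2^{-k/2}\cdot4^B2^{B^2}\ \ge\ \tfrac12(1+\eta)^{B^2},
\]
provided $k\ge k_0(B)$. Thus $\E[Y\mid X]\ge\big(\frac12(1+\eta)^{B^2}\big)^m$ for every
bad $X$. Comparing the two bounds,
\[
\P[X\text{ is bad}]\le\big(4^{B+1}(1+\eta)^{-B^2}\big)^m\le2^{-8RBm}\le2^{-Rk}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{subspacelemma}]
Take $\gamma,k_0$ from Lemma~\ref{samplinglemma}, and let $q_1=Rk_0$. Since
$\kappa\ge1/(r+1)\ge1/R$, the dimension $k=\lceil\kappa q\rceil$ satisfies
$k\ge q/R\ge k_0$.

Let $f$ be $\eps$-far, and let $\Gamma$ be the span of all $\alpha$ with
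$|\hat F(\alpha)|>\gamma$. By Parseval's identity $|\Gamma|\le2^{1/\gamma^2}$. Write
\[
F=F'+F'',\qquad F'=\sum_{\alpha\in\Gamma}\hat F(\alpha)\chi_\alpha .
\]
The value $F'(x)$ is the average of $F$ over $x+\Gamma^\perp$. So $|F'|\le1$ and
$|F''|\le2$, and all Fourier coefficients of $F''$ are at most $\gamma$ in absolute
value. Apply Lemma~\ref{samplinglemma} to $F''/2$. Outside an event of probability at
most $2^{-Rk}$, we have $\max_\ell|\widehat{F''_X}(\ell)|\le2\eta$.

For the structured part,
\[
\widehat{F'_X}(\ell)=\sum_{\alpha\in\Gamma:\ X^T\alpha=\ell}\hat F(\alpha).
\]
Let $K=\{\alpha\in\Gamma:X^T\alpha=0\}$ and $t(X)=\min(\dim K,r)$. The sum has at most
$|K|$ terms, each at most $\eps$ in absolute value, and the sum itself is at most $1$ in
absolute value. Hence $|\widehat{F'_X}(\ell)|\le\rho_{t(X)}$. Any $t$ linearly
independent vectors of $\Gamma$ all lie in $K$ with probability $2^{-tk}$, so
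$\P[t(X)=t]\le|\Gamma|^t2^{-tk}$.

Given $X$, a fixed $\ell$ is consistent with all $q$ answers with probability
$2^{-q}(1+\widehat{F_X}(\ell))^q$. By Parseval's identity, at most $\eta^{-2}$ values of
$\ell$ have $|\widehat{F_X}(\ell)|>\eta$. Take a union bound over $\ell$ and average over
$X$. The acceptance probability $p_f$ satisfies
\[
2^qp_f\le2^k(1+\eta)^q+\eta^{-2}\Big(2^{q-Rk}
+\sum_{t=0}^r|\Gamma|^t\,2^{-tk}(1+\rho_t+2\eta)^q\Big).
\]
Here $2^k\le2\cdot2^{\kappa q}$ and $2^{q-Rk}\le1$. The definition of $\kappa$ gives
$1+\rho_t\le2^{(t+1)\kappa}$, and therefore
\[
2^{-tk}(1+\rho_t+2\eta)^q\le2^{-t\kappa q}(1+\rho_t)^q(1+2\eta)^q
\le2^{\kappa q}(1+2\eta)^q .
\]
The lemma follows with $C=2+\eta^{-2}(1+R\,2^{R/\gamma^2})$.
\end{proof}

\end{document}
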